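\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\G}{{\sf G}}
\newcommand{\e}{{\sf e}}
\newcommand{\B}{\mathfrak B}
\newcommand{\D}{\mathfrak D}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\GC}{(\G\,\vert\,\mathscr C)}
\newcommand{\BofH}{\mathbb B(\mathcal H)}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{An elementary proof of polynomial growth for cross-sections of Fell bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a Fell bundle $\mathscr C$ over a locally compact group $\G$ with polynomial growth of order $d$. Flores proved that $\norm{e^{it\Phi}}$ grows polynomially, in $L^1\GC$ and in its polynomially weighted versions, for every self-adjoint $\Phi\in C_{\rm c}\GC$, so that smooth functions operate on $\Phi$. We give a short proof of this theorem. The positivity of one square in the unit fiber bounds the second derivative of $t\mapsto e^{it\Phi}$ pointwise, and Taylor's formula turns this bound into the growth estimate. The estimate uses no representations, Hilbert $C^*$-modules or spectral theorem. It also lowers the exponent in $L^1\GC$ from $2d+2$ to $d+2$.
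\end{abstract}

\section{Introduction}

In a general Banach $^*$-algebra, only holomorphic functions can be expected to operate. Dixmier \cite{Di60} discovered that the $L^1$-algebra of a group of polynomial growth does much better: smooth functions operate on a dense set of self-adjoint elements. This supplies the cutoff functions on which much of the ideal theory of these algebras rests.

Flores \cite[Theorem 1.1]{Fl24} extended Dixmier's calculus to the cross-sections of an arbitrary Fell bundle, and hence to the convolution algebras of twisted $C^*$-dynamical systems. The purpose of this note is to give a simpler proof of his theorem, in the following form. The terminology is recalled in Sections \ref{prelim} and \ref{growth}.

\begin{thm}\label{main}
Let $\mathscr C$ be a Fell bundle over a locally compact group $\G$ with polynomial growth of order $d$. Let $\nu$ be a weight on $\G$ with $\nu(xy)\leq C(\nu(x)+\nu(y))$, and put $\delta=\log_2(2C)$ and $\D=L^{1,\nu}\GC$. Then every $\Phi=\Phi^*\in C_{\rm c}\GC$ satisfies
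$$
\norm{e^{it\Phi}}_{\widetilde\D}=O(|t|^{d+\delta+2}),\quad\textup{ as }|t|\to\infty.
$$
Moreover, the following hold for every $f\in C_{\rm c}^\infty(\R)$.
\begin{enumerate}
\item[(a)] The integral $f(\Phi)=\frac1{2\pi}\int_\R\widehat f(t)e^{it\Phi}\dd t$ converges in the minimal unitization $\widetilde\D$, and it belongs to $\D$ when $f(0)=0$.
\item[(b)] Every non-degenerate $^*$-representation $\Pi:\D\to\BofH$ satisfies $\widetilde\Pi(f(\Phi))=f(\Pi(\Phi))$. When $\Pi$ is injective,
$$
\Spec_{\widetilde\D}\big(f(\Phi)\big)=\Spec_{\BofH}\big(\widetilde\Pi(f(\Phi))\big).
$$
\end{enumerate}
\end{thm}

The algebra $L^1\GC$ is the case $\nu\equiv1$, $C=\frac12$, $\delta=0$. The exponent obtained in \cite[Propositions 3.7 and 4.17]{Fl24} is $2d+4\delta+2$. As in those propositions, no integrability of $\nu^{-1}$ is needed.

Before \cite{Fl24}, Dixmier's construction had been adapted to weighted group algebras \cite{Py82,DLM04} and to actions on finite-dimensional $C^*$-algebras \cite{LeNg06}. The later articles \cite{Fl24b,Fl25} allow elements without compact support, but their bounds have the form $O(e^{|t|^\tau})$. The only earlier proof of polynomial growth for general Fell bundles known to us is the original one. It represents the bundle isometrically on a Hilbert space, introduces auxiliary norms, and proves a strengthened Young's inequality for them. That inequality is combined with the continuous functional calculus in the regular representation on the Hilbert $C^*$-module $L^2_\e\GC$. The resulting estimate is carried out at integer times, extended to real times, and then repeated with weights.

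We work instead with the second derivative of $t\mapsto e^{it\Phi}$. The two representations, the auxiliary norms and the inequality relating them are all replaced by the next lemma, which follows directly from the axioms of a Fell bundle.

\begin{lem}\label{key}
If $\Phi=\Phi^*\in C_{\rm c}\GC$ has $\norm\Phi_1\leq1$ and $\norm\Phi_\infty\leq1$, then
$$
\norm{\Phi^2*e^{it\Phi}}_\infty\leq1,\quad\textup{ for all }t\in\R.
$$
\end{lem}

Up to an error of norm at most $1$, the cross-section $\Phi^2*e^{it\Phi}$ is supported in a set of weighted volume $O(|t|^{d+\delta})$. By the lemma, its norm in $\D$ is $O(|t|^{d+\delta})$, and two integrations in $t$ give the growth estimate.

Several of the ideas are inherited. Splitting the norm over a power of the support and its complement is Dixmier's method \cite[Lemme 6]{Di60}, and the bound on the weight is Pytlik's \cite[Proposition 1]{Py82}. Spending two factors of $\Phi$ to reach the supremum norm is Flores's idea, and Lemma \ref{key} can also be deduced from his tools. Closest to our argument is a step in his treatment of the Wiener property \cite[proof of Lemma 5.13]{Fl24}, where he uses those tools and a cutoff linear in $t$ to estimate products $\Phi_0*e^{it\Psi}*\Phi_1$. Finally, the square we expand is modeled on the usual proof of the Cauchy--Schwarz inequality for $C^*$-valued inner products \cite[Proposition 1.1]{La95}. Our contribution is the direct proof of Lemma \ref{key} and the reduction of the theorem to it.

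Section \ref{prelim} derives the functional calculus from polynomial growth in an abstract Banach $^*$-algebra. Section \ref{growth} contains the proofs of Lemma \ref{key} and Theorem \ref{main}. None of the results cited above is used in the proofs.

\section{Preliminaries}\label{prelim}

Let $\B$ be a Banach $^*$-algebra with isometric involution. Its minimal unitization $\widetilde\B$ is $\B$ itself if $\B$ has a unit, and $\B\oplus\mathbb C1$ with the sum norm otherwise. A $^*$-representation $\Pi:\B\to\BofH$ is contractive, because $\norm{\Pi(a)}^2$ is the spectral radius of $\Pi(a^*a)$, which is at most $\norm{a^*a}$. If $\Pi$ is non-degenerate, it extends to a unital $^*$-representation $\widetilde\Pi$ of $\widetilde\B$. We choose the sign in the Fourier transform so that
$$
\widehat f(t)=\int_\R f(s)e^{-its}\dd s\quad\text{and}\quad f(s)=\frac1{2\pi}\int_\R\widehat f(t)e^{its}\dd t.
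$$

The following construction goes back to Dixmier \cite[Lemme 7]{Di60} and Baillet \cite[Th\'eor\`eme 1]{Ba79}. For the statement on spectra, compare \cite[Lemma 5.2]{Fl24}.

\begin{prop}\label{calculus}
Suppose that $b=b^*\in\B$ satisfies $\norm{e^{itb}}_{\widetilde\B}=O(|t|^n)$ as $|t|\to\infty$, for some $n\geq0$. Then assertions (a) and (b) of Theorem \ref{main} hold with $\B$ and $b$ in place of $\D$ and $\Phi$.
\end{prop}

\begin{proof}
\emph{(a)} The integral converges absolutely since $\widehat f$ decays rapidly. As $e^{itb}-1\in\B$ for all $t$, we have $f(b)-f(0)1\in\B$.

\emph{(b)} Let $T=\Pi(b)$ and let $S\subset\R$ be its spectrum. By continuity of $\widetilde\Pi$ and Fourier inversion in $C(S)$,
$$
\widetilde\Pi(f(b))=\frac1{2\pi}\int_\R\widehat f(t)e^{itT}\dd t=f(T).
$$
In particular, $f(S)=\Spec_{\BofH}(f(T))\subset\Spec_{\widetilde\B}(f(b))$.

If $\Pi$ is injective, so is $\widetilde\Pi$, because an element of $\B$ mapped to the identity would be a unit of $\B$. Given $z\notin f(S)$, choose $g\in C_{\rm c}^\infty(\R)$ equal to $1/(f-z)$ on $S$. Then $\widetilde\Pi$ maps the product of the commuting elements $g(b)$ and $f(b)-z1$ to $g(T)(f(T)-z)=1$. So this product is $1$, and $z\notin\Spec_{\widetilde\B}(f(b))$.
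\end{proof}

\section{Growth of compactly supported cross-sections}\label{growth}

Let $\G$ be a locally compact group with unit $\e$ and left Haar measure $\mu$. We assume that it has \emph{polynomial growth of order $d$}, that is, $\mu(K^N)=O(N^d)$ for each compact $K\subset\G$. Such a group is unimodular: if $K$ is a compact neighborhood of $x$, the modular function satisfies $\Delta(x)^N\mu(K)=\mu(Kx^N)\leq\mu(K^{N+1})$, which forces $\Delta\leq1$ and hence $\Delta\equiv1$.

Let $\mathscr C=\bigsqcup_{x\in\G}\mathfrak C_x$ be a Fell bundle over $\G$ \cite[Chapter VIII]{FD88}, with operations written $uv$ and $u^*$. By definition, $\mathfrak C_\e$ is a $C^*$-algebra, and for $u\in\mathfrak C_x$, $v\in\mathfrak C_y$ we have $uv\in\mathfrak C_{xy}$, $u^*\in\mathfrak C_{x^{-1}}$ and
$$
\norm{uv}\leq\norm u\norm v,\qquad \norm{u^*u}=\norm u^2,\qquad u^*u\geq0\ \text{ in }\mathfrak C_\e.
$$
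The continuous, compactly supported cross-sections form a $^*$-algebra $C_{\rm c}\GC$ under
$$
(\Phi*\Psi)(x)=\int_\G\Phi(y)\Psi(y^{-1}x)\dd y,\qquad\Phi^*(x)=\Phi(x^{-1})^*.
$$
Powers of cross-sections are convolution powers. We write $\norm\Phi_1=\int_\G\norm{\Phi(x)}\dd x$ and $\norm\Phi_\infty=\sup_x\norm{\Phi(x)}$, so that $\norm{\Phi*\Psi}_p\leq\norm\Phi_1\norm\Psi_p$ for $p=1,\infty$. The substitution $y\mapsto y^{-1}$ gives
\begin{equation}\label{pairing}
(\Phi^**\Psi)(x)=\int_\G\Phi(y)^*\,\Psi(yx)\dd y.
\end{equation}

\begin{defn}
A \emph{weight} is a measurable, locally bounded function $\nu:\G\to[1,\infty)$ with $\nu(x^{-1})=\nu(x)$ and $\nu(xy)\leq\nu(x)\nu(y)$. It is \emph{polynomial} if $\nu(xy)\leq C(\nu(x)+\nu(y))$ for some constant $C$, necessarily at least $\frac12$. The Banach $^*$-algebra $\D=L^{1,\nu}\GC$ is the completion of $C_{\rm c}\GC$ in the norm $\norm\Phi_\D=\int_\G\norm{\Phi(x)}\nu(x)\dd x$.
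\end{defn}

\begin{proof}[Proof of Lemma \ref{key}]
For $k\geq1$ we have $\norm{\Phi^k}_1\leq1$ and $\norm{\Phi^k}_\infty\leq1$. Hence the series
$$
\Theta_t=\Phi*e^{it\Phi}=\sum_{k\geq0}\frac{(it)^k}{k!}\Phi^{k+1},\qquad
\Psi_t=\Phi^2*e^{it\Phi}=\sum_{k\geq0}\frac{(it)^k}{k!}\Phi^{k+2}
$$
converge absolutely in both norms, to continuous cross-sections. We may therefore apply \eqref{pairing} term by term, and since $\Phi=\Phi^*$ we obtain
\begin{equation}\label{identity}
\int_\G\Theta_s(y)^*\,\Theta_t(yx)\dd y=\sum_{j,k\geq0}\frac{(-is)^j(it)^k}{j!\,k!}\Phi^{j+k+2}(x)=\Psi_{t-s}(x).
\end{equation}
Fix $t$ and $x$. Put $c=\Psi_t(x)\in\mathfrak C_x$ and $a=\Psi_0(\e)=\Phi^2(\e)$, so that $\norm a\leq1$. Both $\Theta_t(yx)$ and $\Theta_0(y)c$ lie in $\mathfrak C_{yx}$. By \eqref{identity} and the right invariance of $\mu$,
$$
0\leq\int_\G\big(\Theta_t(yx)-\Theta_0(y)c\big)^*\big(\Theta_t(yx)-\Theta_0(y)c\big)\dd y=a-2c^*c+c^*ac.
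$$
Thus $0\leq2c^*c\leq a+c^*ac$ in $\mathfrak C_\e$. Taking norms gives $2\norm c^2\leq1+\norm c^2$, that is, $\norm c\leq1$.
\end{proof}

The lemma yields an explicit bound, valid for every weight.

\begin{prop}\label{bound}
Let $\Phi=\Phi^*\in C_{\rm c}\GC$ have $\norm\Phi_\D\leq1$ and $\norm\Phi_\infty\leq1$, and put $K={\rm Supp}(\Phi)\cup\{\e\}$. Then, for $t\in\R$ and $N=\lceil3|t|\rceil$,
$$
\norm{e^{it\Phi}-1-it\Phi}_\D\leq\frac{t^2}{2}\Big(1+\int_{K^{N+1}}\nu(x)\dd x\Big).
$$
\end{prop}

\begin{proof}
Let $|s|\leq|t|$ and $\Psi_s=\Phi^2*e^{is\Phi}$. Since $\norm\Phi_1\leq\norm\Phi_\D$, Lemma \ref{key} gives $\norm{\Psi_s(x)}\leq1$, which we use on $K^{N+1}$. Outside $K^{N+1}$, the terms with $k<N$ in the series for $\Psi_s$ vanish. The remaining terms have total $\D$-norm at most
$$
\sum_{k\geq N}\frac{|s|^k}{k!}\leq3^{-N}e^{3|s|}\leq1.
$$
Hence $\norm{\Psi_s}_\D\leq1+\int_{K^{N+1}}\nu(x)\dd x$. The claim now follows from Taylor's formula,
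\[
e^{it\Phi}-1-it\Phi=-\int_0^t(t-s)\Psi_s\dd s.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Multiplying $\Phi$ by a positive constant only rescales $t$, so we may assume that $\Phi$ and $K$ are as in Proposition \ref{bound}. The numbers $m(N)=\sup_{K^N}\nu$ are finite and non-decreasing, and $m(2N)\leq2C\,m(N)=2^\delta m(N)$. Choosing $j$ with $N\leq2^j<2N$, we get $m(N)\leq2^{j\delta}m(1)\leq(2N)^\delta m(1)$. Therefore
$$
\int_{K^N}\nu(x)\dd x\leq m(N)\mu(K^N)=O(N^{d+\delta}),
$$
and Proposition \ref{bound} gives $\norm{e^{it\Phi}}_{\widetilde\D}=O(|t|^{d+\delta+2})$. Assertions (a) and (b) follow from Proposition \ref{calculus}.
\end{proof}

\begin{rem}
Flores asks in \cite[Remark 3.8]{Fl24} whether the growth in $L^1\GC$ can be made slower than $|t|^{2d+2}$ for general Fell bundles. The exponent $d+2$ answers this affirmatively whenever $d>0$.
\end{rem}

\end{document}
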